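\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bdry}{\partial}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Hypertight contact forms and pseudo-Anosov open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a contact $3$-manifold supported by an open book with connected binding, pseudo-Anosov monodromy and fractional Dehn twist coefficient $k/n$, where $n$ is the number of boundary prongs. Colin and Honda proved that its contact homology algebra has an augmentation if $k\geq 2$, and that the linearized homology grows exponentially if $k\geq 3$. We give a short proof. We construct one nondegenerate contact form which has no contractible Reeb orbit if $k\geq 2$, and which has an odd number of orbits in each of exponentially many free homotopy classes if $k\geq 3$. Both properties are proved by surface topology. No direct limits and no analysis of holomorphic curves are needed.
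\end{abstract}

\maketitle
\tableofcontents

\section{Background and introduction}

Giroux's correspondence \cite{Gi} encodes a contact structure on a closed $3$-manifold by a surface diffeomorphism, the monodromy of a supporting open book. One may ask how much of the dynamics of the monodromy is inherited by the Reeb flows. Colin and Honda \cite{CH} showed that if the monodromy is pseudo-Anosov and twists enough about the binding, then its periodic points force contact homology to grow exponentially.

Our goal is a short proof of their theorem. We build a single contact form all of whose closed Reeb orbits are under control. This gives a stronger statement, which concerns only free homotopy classes of orbits. The present section fixes notation and describes earlier work.

\subsection{Fractional Dehn twist coefficients}

Throughout, $(M,\xi)$ is a closed cooriented contact $3$-manifold supported by an open book $(S,h)$ with connected binding $K$. Collapsing $\bdry S$ to a point $p$ gives a closed surface $\Sigma$, and we assume that $h$ is isotopic to a pseudo-Anosov homeomorphism $\psi$ of $(\Sigma,p)$. Thus $\Sigma$ has a flat metric with cone points, together with a \emph{horizontal} and a \emph{vertical} foliation, and $\psi$ multiplies horizontal lengths by $\lambda>1$ and vertical lengths by $\lambda^{-1}$. Each foliation has $n\geq 1$ prongs at $p$.

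The isotopy from $h$ to $\psi$ rotates $\bdry S$, in the direction of the boundary orientation, by a rational number $c=k/n$ of full turns. This is the \emph{fractional Dehn twist coefficient} \cite{HKM}.

\subsection{Reeb flows and pseudo-Anosov maps}

The basic difficulty is that $\psi$ may have nonzero flux, in which case it is not the return map of a Reeb flow \cite{CHL}. Colin and Honda get around this with a sequence of contact forms, each controlled only up to a finite action. They restrict holomorphic planes and cylinders, in symplectizations and in the cobordisms between consecutive forms, using positivity of intersections and a Rademacher function. They then pass to a direct limit. Alves, Colin and Honda \cite{ACH} follow the same scheme to prove that all Reeb flows have positive entropy when $k\geq 5$.

More recent work keeps the pseudo-Anosov dynamics and assumes that the flux does no harm. Zung \cite{Zu} uses stable Hamiltonian structures, and obtains contact-geometric conclusions for $k\geq 2$ on rational homology spheres. Chaidez and Pan \cite{CP} study contact structures which have a pseudo-Anosov Reeb flow. Barthelm\'e, Tsang and Zung \cite{BTZ} realize a modified pseudo-Anosov flow as a Reeb flow after drilling out a link which meets every almost transverse surface. We make no assumption of this kind.

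\section{Main results}

We prove the following theorem. The terminology is recalled in Section~\ref{sec:CH}.

\begin{thm}[Colin--Honda {\cite[Theorem 2.3]{CH}}]\label{thm:main}
Let $\alpha$ be any nondegenerate contact form for $\xi$, and let $J$ be any auxiliary data.
\begin{enumerate}
\item If $k\geq 2$, then the contact homology algebra $(\A(\alpha,J),\bdry)$ has an augmentation $\varepsilon$.
\item If $k\geq 3$, then $HC^\varepsilon(M,\alpha,J)$ has exponential growth with respect to the action.
\end{enumerate}
\end{thm}

It is a formal consequence of the next result. A periodic orbit of $\psi$ is \emph{regular} if it avoids $p$ and the cone points.

\begin{thm}\label{thm:form}
If $k\geq 2$, then $\xi$ has a nondegenerate contact form $\alpha_0$ with the following properties.
\begin{enumerate}
\item No closed Reeb orbit of $\alpha_0$ is contractible in $M$.
\item Suppose $k\geq 3$. Distinct regular periodic orbits $x$ of $\psi$ define distinct free homotopy classes $\rho_x$ in $M$. The class $\rho_x$ contains a finite odd number of closed Reeb orbits. These are simple and have action at most $\tau m$, where $m$ is the least period of $x$ and $\tau$ is a constant.
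\end{enumerate}
\end{thm}

The guiding observation is that the return map need not be close to $\psi$. It only has to push $2n$ disjoint arcs, the \emph{walls}, to the correct side. This amounts to $2n$ inequalities on a primitive of the area form, and they can be met by putting a lot of area near the boundary. The walls prevent a Reeb orbit from crossing two consecutive prongs. A count of triangles then shows that such an orbit bounds no disk if $k\geq 2$. If $k\geq 3$, the same count lets us push a homotopy from such an orbit to an orbit of $\psi$ off the binding.

We use no result of \cite{CH}, but we take several ideas from it: the walls, the counting of crossings of consecutive prongs, and the use of Nielsen classes. In particular, Lemma~\ref{lem:sectors}(2) is the fact behind their quasi-morphism inequality. The formula for the contact form is a variant of that of Thurston and Winkelnkemper \cite{TW}. The count of triangles uses tracks in the sense of Dunwoody \cite{Du}, and is modeled on the index arguments of Gabai and Oertel \cite{GO}. Odd numbers of orbits, and comparison with a form without contractible orbits, are used in the same way in \cite{Al,AP}.

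\medskip\noindent\emph{Organization of the paper.} Section~\ref{sec:CH} contains all that we need about contact homology. Section~\ref{sec:tame} is the topological argument. The contact form is constructed in Section~\ref{sec:construction}, and both theorems are proved in Section~\ref{sec:growth}.

\section{Contact homology}\label{sec:CH}

\subsection{Definitions}

We use contact homology as constructed by Pardon \cite{Pa}. Let $\alpha$ be a nondegenerate contact form for $\xi$, and let $J$ stand for the choice of an almost complex structure and a perturbation datum. Then $\A(\alpha)=\A(\alpha,J)$ is the free supercommutative unital $\Q$-algebra on the good closed Reeb orbits, with a differential $\bdry$. Simple orbits are good. The \emph{action} of an orbit $\gamma$ is $\int_\gamma\alpha$.

Given a second pair $(\alpha_0,J_0)$, the symplectization of $\xi$ defines maps of differential graded algebras
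\[
\A(\alpha_0)\xrightarrow{\ \Psi\ }\A(\alpha)\xrightarrow{\ \Phi\ }\A(\alpha_0).
\]
We need only the following properties \cite[Theorem 1.1, \S\S1.2--1.5, and the proof of Lemma 1.2]{Pa}.
\begin{enumerate}
\item[(P1)] Suppose a monomial $\gamma_1\cdots\gamma_l$, $l\geq 0$, occurs in the image of an orbit $\gamma$ under $\bdry$, $\Phi$ or $\Psi$. Then $\gamma-\gamma_1-\dots-\gamma_l$ bounds a connected genus zero surface mapped to $M$. Each $\gamma_i$ has action at most $C_0$ times that of $\gamma$, for a constant $C_0$.
\item[(P2)] We have $\Phi\Psi-\Theta=\bdry T+T\bdry$, where $\Theta$ is an automorphism of $\A(\alpha_0)$ which satisfies (P1) and $T$ is linear. Each monomial in $T(\gamma_1\cdots\gamma_l)$ is a product of $l$ monomials, the $i$th of which is joined to $\gamma_i$ by a surface as in (P1).
\end{enumerate}

\subsection{Linearized contact homology}

An \emph{augmentation} is a graded algebra map $\varepsilon:\A(\alpha)\to\Q$ with $\varepsilon\bdry=0$. The group $HC^\varepsilon(M,\alpha,J)$ is the homology of $\ker\varepsilon/(\ker\varepsilon)^2$, a complex with basis the elements $\gamma-\varepsilon(\gamma)$. It has \emph{exponential growth with respect to the action} if there are $c_1,c_2>0$ such that, for all large $L$, the cycles involving only orbits of action less than $L$ span a subspace of the homology of dimension greater than $c_1e^{c_2L}$.

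\begin{lemma}\label{lem:transfer}
Suppose $\alpha_0$ has no contractible closed orbit. Let $\varepsilon_0:\A(\alpha_0)\to\Q$ be the algebra map which vanishes on all orbits, and put $\varepsilon=\varepsilon_0\Phi$. Then $\varepsilon_0$ and $\varepsilon$ are augmentations, and $\Psi$ induces an injection
\[
HC^{\varepsilon_0}(M,\alpha_0,J_0)\longrightarrow HC^\varepsilon(M,\alpha,J)
\]
which multiplies action by at most $C_0$.
\end{lemma}

\begin{proof}
By (P1), every monomial in the image of a noncontractible orbit contains a noncontractible orbit. Hence $\varepsilon_0$ and $\varepsilon$ are augmentations, $\varepsilon$ vanishes on noncontractible orbits, and $\varepsilon\Psi=\varepsilon_0$. So $\Psi$ and $\Phi$ induce maps of linearized complexes.

Let $I=\ker\varepsilon_0$. As no orbit of $\alpha_0$ bounds a disk, $T$ does not shorten monomials, so it preserves $I$ and $I^2$. Likewise $\Theta(I)=I$. By (P2), the map induced by $\Phi\Psi$ on $I/I^2$ is chain homotopic to an isomorphism. This gives injectivity, and (P1) gives the action bound.
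\end{proof}

In \cite{CH} an augmentation is also required to vanish on contractible orbits of nonzero degree. Our $\varepsilon$ does so, since it counts planes of index zero. The degree is well defined because $\pi_2(M)\neq 0$ would force $\alpha_0$ to have a contractible orbit \cite{Ho}.

\section{Sectors and tame elements}\label{sec:tame}

\subsection{Sectors}

Let $X$ be the universal cover of $\Sigma-\{p\}$, with its flat metric. Its completion $\overline X$ is obtained by adding the lifts of $p$, which we call \emph{cusps}. We use the following standard facts; see \cite{FLP}. Two points of $\overline X$ are joined by a unique geodesic, and it contains finitely many cusps. A prong at a cusp is an infinite geodesic ray which meets no other cusp or cone point. A vertical segment minimizes vertical length among paths with the same endpoints. Hence all vertical segments joining two given horizontal leaves have the same length, the \emph{vertical distance} between the leaves. The same holds with horizontal and vertical exchanged.

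Let $G$ be the group of all lifts of powers of $\psi$ to $X$, and put $\deg g=m$ if $g$ lifts $\psi^m$. Then $G\cong\pi_1(M-K)$, and the elements of degree zero are the deck transformations.

\begin{lemma}\label{lem:fix}
An element of degree $m\neq0$ fixes at most one point of $\overline X$.
\end{lemma}

\begin{proof}
It would preserve the geodesic between two fixed points, while multiplying its horizontal and vertical lengths by $\lambda^{m}$ and $\lambda^{-m}$.
\end{proof}

Number the horizontal prongs at $p$ by $\Z/n$, following the orientation of $\bdry S$, and number their lifts $P_{d,i}$ at each cusp $d$ compatibly by $i\in\Z$. The \emph{sector} $(d,i)$ is the region between $P_{d,i}$ and $P_{d,i+1}$, including the first prong but not the second. For $x\in\overline X-\{d\}$, let $s_d(x)\in\Z$ be the index of the sector containing $x$. The group $G$ permutes the sectors and preserves differences of indices.

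Let $\mu_d$ be the lift of $\psi$ which fixes $d$ and increases $s_d$ by $k$. The equality $c=k/n$ says that the $\mu_d$ are the meridians of $K$. Thus
\[
\pi_1(M)=G/\Gamma,\qquad \Gamma=\langle\mu_d : d\text{ a cusp}\rangle,\qquad g\mu_dg^{-1}=\mu_{gd}.
\]

For distinct cusps $d,d'$, the prongs at $d'$ lie in the interior of one sector at $d$. The complement of that interior is connected and contains $d$. Therefore, for $x\in X$,
\begin{equation}\label{eq:nest}
s_d(x)\neq s_d(d')\quad\Longrightarrow\quad s_{d'}(x)=s_{d'}(d).
\end{equation}

We say that the sector $(d,i)$ \emph{separates} $x$ from $y$ if $i$ lies strictly between $s_d(x)$ and $s_d(y)$. It does so \emph{positively} if $s_d(x)<s_d(y)$, and \emph{negatively} otherwise. In either case the geodesic from $x$ to $y$ meets two prongs at $d$, so it passes through $d$. Hence only finitely many sectors separate $x$ from $y$. The partitions of $X$ into $\{s_d<i\}$ and $\{s_d\geq i\}$ are pairwise nested by \eqref{eq:nest}, so these sectors are linearly ordered from $x$ to $y$.

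\begin{lemma}\label{lem:sectors}
Let $x,y,z\in X$.
\begin{enumerate}
\item Let $r=\mu_d^{\pm1}$. The sectors separating $x$ from $rx$ are, in order: those separating $x$ from $d$; then $k-1$ sectors at $d$, whose sign is the exponent of $r$; then the images under $r$ of the first group, with order and signs reversed.
\item With at most one exception, every sector separates either none or exactly two of the pairs $(x,y)$, $(y,z)$, $(z,x)$. The exception separates one pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $s_d(rx)=s_d(x)\pm k$. So for $d'\neq d$, \eqref{eq:nest} shows that at least one of $x$ and $rx$ lies in the same sector at $d'$ as $d$. The claim follows.

(2) No sector separates all three pairs. If $(d,i)$ separates exactly one, then $s_d(x),s_d(y),s_d(z)$ are distinct and $i$ is the middle value. For any other cusp $d'$, two of the three points then have $s_d\neq s_d(d')$, so they have the same value of $s_{d'}$ by \eqref{eq:nest}.
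\end{proof}

\subsection{Disks and cylinders}

Call $g\in G$ \emph{tame} if there is a point $z\in X$ such that no sector separates $z$ from $g^jz$, for any $j\in\Z$. Powers and conjugates of tame elements are tame, and so is any element with a fixed point in $X$.

Here is another example. Let $\ell_d$ be the deck transformation which fixes $d$ and increases $s_d$ by $n$, and put $\nu_d=\mu_d^n\ell_d^{-k}$. This element has degree $n$ and preserves each prong at $d$, so it is tame: take $z$ on one of these prongs. In $M$ it represents $K^{\pm k}$.

\begin{lemma}\label{lem:count}
Let $k\geq2$, let $g$ be tame, and let $g_0\in G$ fix a point of $X$. Suppose that
\[
g=r_m\cdots r_1g_0',\qquad r_i=\mu_{d_i}^{\pm1},\qquad g_0'\text{ conjugate to }g_0,
\]
with $m$ as small as possible, and that $m\geq1$. Then $(k-1)m\leq m+1$. If $g_0=1$, then $(k-1)m\leq m-1$.
\end{lemma}

\begin{proof}
We may assume $g_0'=g_0$. Let $z$ be as in the definition of tameness, and let $x_0$ be a fixed point of $g_0$. If $g_0=1$, take $x_0=z$. Put $x_i=r_ix_{i-1}$, so that $x_m=gx_0$.

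\smallskip\noindent\textbf{Step 1.} (A marked polygon.) Take an abstract polygon with vertices labeled $z,x_0,\dots,x_m,gz$. Cut it into the $m+1$ triangles
\[
(z,x_0,x_m),\qquad (z,x_m,gz),\qquad (x_0,x_i,x_{i+1})\quad(0<i<m).
\]
On each edge place one \emph{mark} for each sector separating its two labels, in their order. The side $(gz,z)$ has no marks.

In each triangle, join by an arc any two marks which come from the same sector. The arcs can be made disjoint: by nestedness, the sectors separating one vertex from both others occur in the same order on the two edges at that vertex, and precede the sectors which cut off either of the other vertices. By Lemma~\ref{lem:sectors}(2), each triangle has at most one \emph{loose} mark, that is, one without an arc in that triangle. If $g_0=1$, the first two triangles have a repeated label, and so have no loose mark.

\smallskip\noindent\textbf{Step 2.} (Gluing.) Glue the side $(z,x_0)$ to the side $(gz,x_m)$, matching marks by $g$. Lemma~\ref{lem:sectors}(1) divides the side $(x_{i-1},x_i)$ into three parts. Glue the first to the third, matching marks by $r_i$. The result is a disk with $m$ holes. Its outer boundary has no marks, each hole has $k-1$ marks, and all the $x_i$ have become one interior point $o$.

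The gluing elements define a flat $G$-bundle over the complement of $o$. Up to conjugation, its holonomy is $g$ around the outer boundary, $r_i$ around the $i$th hole, and $g_0$ around $o$. The arcs fit together into disjoint embedded curves, the \emph{tracks}. The sector attached to the marks of a track is parallel along it.

\smallskip\noindent\textbf{Step 3.} (Counting.) A track which starts at a mark on a hole ends either at another such mark or at a loose mark. Suppose the first case occurs, with ends on the holes $i$ and $j$. Give each mark of a triangle its sign with respect to the boundary orientation of that triangle. The sign changes along each arc and across each edge. So the two ends have opposite signs, which means that $r_i$ and $r_j$ have opposite exponents. In particular $i\neq j$.

Parallel transport along the track takes $d_i$ to $d_j$, and hence takes $r_i$ to $r_j^{-1}$. The holonomy is therefore trivial around a neighborhood of the track and the two holes. Replacing this neighborhood by a disk gives an expression for $g$ with $m-2$ factors $r_i$, contrary to minimality.

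Thus the $(k-1)m$ tracks which start on holes end at distinct loose marks. There are at most $m+1$ of these, and at most $m-1$ if $g_0=1$.
\end{proof}

\begin{prop}\label{prop:tame}
Let $g\in G$ be tame.
\begin{enumerate}
\item If $k\geq2$ and $g\neq1$, then $g$ is nontrivial in $\pi_1(M)$.
\item Let $k\geq3$, and let $g_0\in G$ fix a point of $X$. If $g$ and $g_0$ are conjugate in $\pi_1(M)$, then they are conjugate in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The inequality $(k-1)m\leq m-1$ is impossible.

(2) Lemma~\ref{lem:count} gives $m\leq1$, so $|\deg g-\deg g_0|\leq1$. The same applies to $g^2$ and $g_0^2$, so $\deg g=\deg g_0$. Since each $r_i$ has degree $\pm1$, the number $m$ is even, and hence zero.
\end{proof}

\section{Construction of the Reeb vector field}\label{sec:construction}

In this section $k\geq1$. We construct a Reeb flow whose closed orbits away from the binding are tame.

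\subsection{Walls}

Call the initial segments of length $1$ of the vertical prongs at $p$ the \emph{slits}. The \emph{height} of a point of a slit is its distance from $p$ along the slit. We identify $S$ with $\Sigma$ cut open along the slits, and parametrize $\bdry S$ by $\theta\in\R/\Z$, proportionally to length and following the boundary orientation. The interior of the universal cover $\wt S$ is then the complement in $X$ of the lifted slits, and the components of $\bdry\wt S$ correspond to the cusps. Let $I_{d,i}$ be the lifted slit at $d$ in the sector $(d,i)$.

If $f:S\to S$ is isotopic to $h$, then each $g\in G$ determines a lift $g_f$ of $f^{\deg g}$ to $\wt S$. This is a second action of $G$. On deck transformations it agrees with the first.

\begin{prop}\label{prop:walls}
There are disjoint properly embedded arcs $W_i^\pm\subset S$, $i\in\Z/n$, called \emph{walls}, a diffeomorphism $f_0$ isotopic to $h$, and collar coordinates $(\theta,y)$, $y\geq0$, with the following properties.
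\begin{enumerate}
\item Near $\bdry S$ the walls are radial and $f_0(\theta,y)=(\theta+c,y)$. The initial points of the $W_i^+$ form one orbit of the rotation by $1/n$, and those of the $W_i^-$ form another. Each terminal point lies in an orbit which contains no other endpoint.
\item The lift $W^\pm_{d,i}$ of $W_i^\pm$ which starts on $I_{d,i}$ cuts off a closed \emph{half-plane} $H^\pm_{d,i}\subset\wt S$. In the interior of $\wt S$,
\[
\{s_d<i\}\subset H^-_{d,i}\subset\{s_d\leq i\},\qquad
\{s_d>i\}\subset H^+_{d,i}\subset\{s_d\geq i\}.
\]
\item $(\mu_d)_{f_0}(H^\pm_{d,i})\subset H^\pm_{d,i+k}$.
\item There is a $1$-form $\beta$ with $d\beta>0$, equal to $(b-y)\,d\theta$ near $\bdry S$ for a constant $b$, such that $\int_W(f_0^*\beta-\beta)>0$ for every wall $W$. Here a wall is oriented as the boundary of its half-planes.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} (The walls.) Choose heights $a_-$ and $a_+$ slightly less than $1$. Let $W^-_{d,i}$ be the horizontal segment which leaves $I_{d,i}$ at height $a_-$, on the side facing $P_{d,i}$, and stops when it first meets a slit. Define $W^+_{d,i}$ in the same way, using $a_+$ and the side facing $P_{d,i+1}$.

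The first return map of the horizontal leaves to $\bdry S$ is an interval exchange which reverses orientation. So when the initial height $a$ of a wall is close to $1$, its terminal height has the form $e=e_0\pm(1-a)$, where $e_0\leq 1$ is constant. Either $e_0<1$, or $e_0=1$ and the sign is negative. In both cases
\begin{equation}\label{eq:height}
e\leq a
\end{equation}
for $a$ close to $1$. As $a$ varies, the two ends of the wall move along $\bdry S$ in opposite directions. Hence for generic $a_\pm$ no wall ends at the initial point of a wall, and the walls are disjoint.

Complete $W^\pm_{d,i}$ by two \emph{legs}, running down the slits from its ends. A horizontal leaf meets a vertical one at most once, so the second leg ends at a cusp other than $d$. The wall is at vertical distance $a$ from the horizontal prongs at $d$. By \eqref{eq:height}, the completed arc therefore lies in the interior of the sector $(d,i)$. It separates $\{s_d<i\}$ from $\{s_d>i\}$ in $X$, which proves (2).

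\smallskip\noindent\textbf{Step 2.} (The map.) The map $\psi$ sends each slit onto the lower part of a slit. Follow it by an isotopy which stretches these parts by $\lambda$. This gives a homeomorphism $f_0$ of $S$ which preserves heights, and so rotates $\bdry S$ by $c$.

Fix $d$, $i$ and a sign. Write $\mu=\mu_d$, $W=W^\pm_{d,i}$ and $W'=W^\pm_{d,i+k}$. Let $H$ and $H'$ be their half-planes, $a$ their common initial height, and $e$ and $e'$ their terminal heights. The arcs $\mu_{f_0}(W)$ and $W'$ have the same initial point. We claim that the terminal point $q$ of $\mu_{f_0}(W)$ lies in $H'$.

The horizontal segment $\mu(W)\subset X$ starts in $H'$, at height $a/\lambda$ on $I_{d,i+k}$. Its vertical distance from $W'$ is $\Delta=a-a/\lambda$. It ends at height $e/\lambda$ on some slit, and its interior meets no slit at height at most $1/\lambda$. We reach $q$ by following $\mu(W)$ and then climbing along the side of the last slit, from height $e/\lambda$ to height $e$. By \eqref{eq:height} the climb has length at most $\Delta$, so this path does not meet $W'$ before $q$. Nor does it cross a leg of $W'$. Indeed, $\mu(W)$ does not return to the first leg, and it can meet the second only at height $e'-\Delta\leq1/\lambda$, that is, at its own endpoint. This proves the claim.

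If $q$ is the terminal point of $W'$, then $\mu(W)$ and $W'$ join the same two slits, so $W'$ is $\lambda$ times as long as $W$. Slide the terminal point of every wall along $\bdry S$, away from its half-plane, by a small constant times the length of the wall. Afterwards $q\in H'-W'$ in all cases. A further small slide gives the condition on terminal points in (1). Property (2) persists.

Choose a hyperbolic metric on $S$ in which $\bdry S$ and the walls are geodesic, and isotope $f_0$ relative to $\bdry S$ so that it takes the walls to geodesics. Then $\mu_{f_0}(W)$ lies in $H'$ and meets $W'$ only at their common initial point. This gives (3). Finally, choose a collar in which the walls are radial, and bend the ends of their images so that these are radial near $\bdry S$ too. This can be done keeping (3), and it allows us to make $f_0$ the rotation near $\bdry S$. This gives (1).

\smallskip\noindent\textbf{Step 3.} (The primitive.) Let $A$ be a collar in which all the walls and their images are radial. Near its terminal end, $\mu_{f_0}(W)$ is disjoint from $W'$. So, keeping (1) and (3), we may change $f_0$ so that the image of each wall acquires a small bump near its terminal end. We place the bump in the interior of $A$, in the direction which enlarges the image of the half-plane.

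Let $\sigma=\varphi(y)\,d\theta$ be supported in $A$, where $\varphi$ is nonincreasing, constant near $y=0$, and strictly decreasing across the bumps. Then $d\sigma\geq0$. For each wall $W\subset S$ we have $\int_W\sigma=0$, while $\int_{f_0(W)}\sigma$ is the integral of $d\sigma$ over the region enclosed by the bump, which is positive. Take any $\beta_0$ with $d\beta_0>0$ which has the required form near $\bdry S$. Then $\beta=\beta_0+B\sigma$ satisfies (4) for large $B$.
\end{proof}

\subsection{The contact form}

\begin{prop}\label{prop:reeb}
There is a nondegenerate contact form $\alpha_0$ for $\xi$ whose Reeb flow preserves a decomposition $M=N\cup V$, where $N$ is a mapping torus of $S$ and $V$ is a tubular neighborhood of $K$. In $V$ the flow is transverse to the meridian disks. In $N$ it is transverse to the pages, and its return map $f:S\to S$ satisfies
\begin{equation}\label{eq:trap}
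(\mu_d)_f(H^\pm_{d,i})\subset H^\pm_{d,i+k}-W^\pm_{d,i+k}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} (The mapping torus.) Attach the collar $\R/\Z\times(-\infty,0]$ to $S$, and extend $f_0$ and $\beta$ by the formulas which hold near $\bdry S$. Put $\eta=f_0^*\beta-\beta$. It vanishes near $\bdry S$ and on the new collar.

By Proposition~\ref{prop:walls}(1), there is a function $v(\theta)$ of period $1/n$, with simple zeros, which is negative where an oriented wall enters $S$ and positive where one exits. Choose a function $\kappa(y)$ equal to $y$ near $0$ and to $0$ for $y\leq-1$, and a small $\delta>0$. Define $u=\delta\kappa(y)v(\theta)$ on the new collar and near $\bdry S$. Then $\eta-du$ is positive along each wall near both of its ends. Since $u|_{\bdry S}=0$ and $\int_W\eta>0$, we can extend $u$ over $S$ so that
\begin{equation}\label{eq:pos}
\eta-du>0\quad\text{along every wall.}
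\end{equation}

Let $\chi:[0,1]\to[0,1]$ go from $0$ to $1$, with $\chi'>0$ on $(0,1)$ and with all derivatives zero at the endpoints. The form
\[
\alpha_0=(C+\chi'(t)u)\,dt+\beta+\chi(t)\eta
\]
descends to the mapping torus, in which $(x,1)\sim(f_0(x),0)$. We have
\[
d\alpha_0=\omega_t+\chi'\,dt\wedge(\eta-du),\qquad
\omega_t=(1-\chi)\,d\beta+\chi\, f_0^*d\beta>0.
\]
The kernel of $d\alpha_0$ is spanned by $\bdry_t+Y$, where $Y$ is tangent to the pages and
\[
i_Y\omega_t=-\chi'\,(\eta-du).
\]
The field $Y$ has compact support and does not depend on $C$. So for large $C$ we have $\alpha_0(\bdry_t+Y)>0$. Then $\alpha_0$ is a positive contact form, and its Reeb field is directed by $\bdry_t+Y$.

Near $\bdry S$ and on the new collar,
\begin{equation}\label{eq:Y}
Y=\delta\chi'\,(\kappa'v\,\bdry_\theta-\kappa v'\,\bdry_y).
\end{equation}
In particular the flow preserves the mapping torus $N$ of $S$. Its return map on $S$ is $f=f_0\circ\phi$, where $\phi$ is the time-one map of $Y$. By \eqref{eq:pos}, for $0<t<1$ the lift of $Y$ points strictly into each half-plane along its wall. So the lift of $\phi$ sends $H^\pm_{d,i}$ into $H^\pm_{d,i}-W^\pm_{d,i}$. Together with Proposition~\ref{prop:walls}(3), this gives \eqref{eq:trap}.

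\smallskip\noindent\textbf{Step 2.} (The binding.) On the mapping torus of the new collar, $\zeta=\theta+ct$ is well defined modulo $1$, and the curves on which $\zeta$ and $y$ are constant are the meridians. Put $y_0=b-C/c$, which is less than $-1$ for large $C$, and put $r^2=c(y-y_0)$. For $y_0\leq y\leq-1$,
\[
\alpha_0=C\,dt+(b-y)\,d\theta=\frac{C-r^2}{c}\,d\zeta+r^2\,dt.
\]
Discard $\{y<y_0\}$ and collapse the meridians in $\{y=y_0\}$. This produces $M$, with polar coordinates $(r,2\pi t)$ about $K$, and $\alpha_0$ becomes a smooth contact form on it. Its Reeb field is positively tangent to $K$ and positively transverse to the interiors of the pages. By Giroux's uniqueness theorem \cite{Gi}, we may assume after an isotopy that $\ker\alpha_0=\xi$.

Let $V=\{y_0\leq y\leq0\}$. By \eqref{eq:Y}, on $V-K$ we have $d\zeta(\bdry_t+Y)=c+\delta\chi'\kappa'v$. This is positive for small $\delta$, so the flow is transverse to the meridian disks.

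\smallskip\noindent\textbf{Step 3.} (Nondegeneracy.) Near $\bdry S$, the map $\phi$ is the time-one map of $\delta(v\,\bdry_\theta-yv'\,\bdry_y)$, and it commutes with the rotation $f_0$. So the periodic points of $f$ on $\bdry S$ are the zeros of $v$, and they are hyperbolic. Thus the closed orbits in $\bdry N$ are nondegenerate.

Given an open set $U\subset M$, one can multiply a contact form by a function, $C^\infty$-close to $1$ and equal to $1$ outside $U$, so that all closed orbits meeting $U$ become nondegenerate \cite[Appendix]{ABW}. Apply this to the interior of $N$, and then to the interior of $V$. The Reeb field does not change along $\bdry N$, nor does its linearization, so $N$ and $V$ remain invariant. The transversality conditions are open. So is \eqref{eq:trap}, because up to deck transformations it consists of $2n$ conditions on the images of compact arcs.
\end{proof}

\subsection{Closed orbits are tame}

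A closed Reeb orbit in the interior of $N$ which meets a page $m$ times determines, up to the action of $G$, a pair $(g,z)$ with $\deg g=m$ and $g_f(z)=z$. The conjugacy class of $g$ is the free homotopy class of the orbit in $M-K$. (With the opposite convention it is the inverse class; this makes no difference below.)

\begin{lemma}\label{lem:orbits}
For every such pair $(g,z)$, the element $g$ is tame.
\end{lemma}

\begin{proof}
Fix a cusp $d$, and put $\mu=\mu_d$ and $i=s_d(z)$. By Proposition~\ref{prop:walls}(2), $z\in H^-_{d,i+1}\cap H^+_{d,i-1}$. By \eqref{eq:trap}, $\mu_f^m(z)$ lies in $H^-_{d,i+1+km}\cap H^+_{d,i-1+km}$, and so
\[
|s_d(\mu_f^m(z))-km-i|\leq1.
\]
The element $\mu^mg^{-1}$ is a deck transformation, so its two actions agree. Since $g_f(z)=z$, this gives $\mu_f^m(z)=\mu^m(g^{-1}z)$, and hence $s_d(\mu_f^m(z))=s_d(g^{-1}z)+km$. Therefore $|s_d(g^{-1}z)-s_d(z)|\leq1$ for every $d$. So no sector separates $g^{-1}z$ from $z$, or equivalently $z$ from $gz$. The same argument applies to all positive powers of $g$.
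\end{proof}

\section{Exponential growth of contact homology}\label{sec:growth}

\subsection{Periodic points of pseudo-Anosov homeomorphisms}

We need two classical facts. First, the number of fixed points of $\psi^m$ grows exponentially with $m$, as one sees from a Markov partition \cite[Expos\'e 10]{FLP}. Hence so does the number of regular periodic orbits of period at most $m$.

Second, the fixed points of a lift of a self-map of a compact surface project onto a \emph{fixed point class}, and the total index of this class is invariant under homotopy of the map \cite[Chapter I]{Ji}. To apply this to $\psi$, we extend it to the compact surface obtained by replacing $p$ with its circle of directions.

\subsection{Proof of Theorem~\ref{thm:form}}

Let $\alpha_0$ be given by Proposition~\ref{prop:reeb}. A closed orbit in the interior of $N$ represents a tame element of positive degree, by Lemma~\ref{lem:orbits}. A closed orbit in $V$ is homotopic to a nonzero power of $K$, so its $k$-fold cover is homotopic in $M$ to a nonzero power of the tame element $\nu_d$. In both cases Proposition~\ref{prop:tame}(1) shows that the orbit is not contractible. This proves (1).

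Now let $k\geq3$. Let $x$ be a regular periodic orbit of $\psi$ of least period $m$. Let $g$ be the lift of $\psi^m$ which fixes a lift $\wt x$ of one of its points, and let $\rho_x$ be the class of $g$ in $M$. The stabilizer of $\wt x$ is $\langle g\rangle$. By Lemma~\ref{lem:fix}, it is also the centralizer of $g$. In particular $g$ is not a proper power. By Proposition~\ref{prop:tame}(2) and Lemma~\ref{lem:fix}, distinct orbits $x$ give distinct classes $\rho_x$.

No Reeb orbit in $V$ belongs to $\rho_x$. Otherwise Proposition~\ref{prop:tame}(2) would make $g^k$ conjugate in $G$ to a power of $\nu_d$. Then $g^k$ would fix both $\wt x$ and a cusp, contrary to Lemma~\ref{lem:fix}.

By Lemma~\ref{lem:orbits} and Proposition~\ref{prop:tame}(2), the Reeb orbits in $\rho_x$ are therefore exactly those whose class in $G$ is that of $g$. They are simple, because $g$ is not a proper power. They meet a page $m$ times, so their action is at most $\tau m$, where $\tau$ is the maximal return time to $S$.

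Since the centralizer of $g$ is $\langle g\rangle$, these orbits correspond bijectively to the fixed points of $g_f$, and these project bijectively to a fixed point class of $f^m$. None of them lies on the boundary, because $g$ fixes no cusp. They are nondegenerate, so they are finite in number and each has index $\pm1$. The corresponding class of $\psi^m$ consists of one regular point by Lemma~\ref{lem:fix}, and so has index $\pm1$. By homotopy invariance of the index, the number of orbits is odd. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Part (1) follows from Theorem~\ref{thm:form}(1) and Lemma~\ref{lem:transfer}.

Let $k\geq3$. By (P1), the linearized complex of $(\A(\alpha_0),\varepsilon_0)$ is a direct sum over the free homotopy classes of $M$. By Theorem~\ref{thm:form}(2), the summand of $\rho_x$ has finite odd dimension. Its homology is therefore nonzero, and is represented by orbits of action at most $\tau m$.

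Choose one nonzero class for each regular periodic orbit $x$ of $\psi$. These classes lie in different summands, so they are linearly independent. By Lemma~\ref{lem:transfer}, their images in $HC^\varepsilon(M,\alpha,J)$ are linearly independent too, and the image belonging to $x$ is represented by orbits of action at most $C_0\tau m$. The number of $x$ with $C_0\tau m<L$ grows exponentially with $L$. This proves (2). \qed

\begin{rmk}
Part (2) holds for every augmentation $\varepsilon$ which vanishes on noncontractible orbits. Indeed, $\varepsilon\Psi=\varepsilon_0$ for any such $\varepsilon$, the map $\Psi$ is a quasi-isomorphism \cite[Lemma 1.2]{Pa}, and a quasi-isomorphism of augmented contact homology algebras induces an isomorphism on linearized homology \cite[Section 2]{Cha}.
\end{rmk}

\begin{rmk}
For $k\geq3$, Theorem~\ref{thm:form} shows that $\alpha_0$ is hypertight and that its cylindrical contact homology has exponential homotopical growth in the sense of Alves. By \cite[Theorem 2]{Al}, every Reeb flow of $\xi$ then has positive topological entropy. This was proved for $k\geq5$ in \cite{ACH}.
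\end{rmk}

\end{document}
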